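\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the hitting radius theorems\\ for Maker-Breaker games on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in the unit square and insert the edges between them from shortest to longest. Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c proved that, with high probability, the first graph of minimum degree four in this process is already a win for Maker in the Hamilton cycle game. They proved corresponding results for the connectivity and perfect matching games. We give a short common proof of these three theorems. The sparse parts of the graph are controlled by a coarse grid and one first moment computation, and Maker's cycle is obtained by repairing an Euler tour. We quote only the Erd\H{o}s-Selfridge criterion and Penrose's threshold for the minimum degree.
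\end{abstract}

\section{Introduction}

A \emph{Maker-Breaker game} on a graph $G$ has two players, who alternately take one free edge of $G$ until none is left. Breaker starts. Maker wins the \emph{connectivity game} if his edges contain a spanning tree of $G$, the \emph{perfect matching game} if they contain a perfect matching, and the \emph{Hamilton cycle game} if they contain a Hamilton cycle.

Games of this kind were studied by Lehman~\cite{Lehman} and by Chv\'atal and Erd\H{o}s~\cite{CE}; see~\cite{HKSS} for an introduction. Stojakovi\'c and Szab\'o~\cite{SS} were the first to play them on a random graph. By their work and that of Ben-Shimon, Ferber, Hefetz and Krivelevich~\cite{BFHK}, the minimum degree typically decides all three games in the Erd\H{o}s-R\'enyi process.

Let $V$ consist of $n$ independent uniform points of $[0,1]^2$. The \emph{random geometric graph} $G(n,r)$ has vertex set $V$, two vertices being adjacent when their Euclidean distance is at most $r$. With $V$ held fixed, the \emph{hitting radius} of a graph property $\mathcal P$ is
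\[
\rho_n(\mathcal P):=\inf\{r\ge 0: G(n,r)\text{ has }\mathcal P\}.
\]
We write $\delta$ for the minimum degree, and \emph{whp} for ``with probability tending to one as $n\to\infty$''. The \emph{edge-degree} of an edge $uv$ is the number of vertices other than $u,v$ that are adjacent to at least one of them.

D\'iaz, Mitsche and P\'erez~\cite{DMP} found the sharp threshold for Hamiltonicity of $G(n,r)$, and Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} identified its hitting radius. Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c~\cite{BDFMS} then settled the three games, as follows.

\begin{theorem}[\cite{BDFMS}]\label{thm:conn}
Whp, $\rho_n(\text{Maker wins the connectivity game})=\rho_n(\delta\ge2)$.
\end{theorem}

\begin{theorem}[\cite{BDFMS}]\label{thm:pm}
For even $n$, whp
\[
\rho_n(\text{Maker wins the perfect matching game})=\rho_n(\delta\ge2\text{ and all edge-degrees are at least }3).
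\]
\end{theorem}

\begin{theorem}[\cite{BDFMS}]\label{thm:ham}
Whp, $\rho_n(\text{Maker wins the Hamilton cycle game})=\rho_n(\delta\ge4)$.
\end{theorem}

Our aim is a simpler proof of Theorem~\ref{thm:ham}, the hardest of the three. The other two follow from the same lemmas with little extra work. The only earlier proof we know of is the original one. It uses a fine dissection with six structural properties, and estimates for a Poisson process that are then transferred to $n$ points. In each dense cell Maker builds and merges many ``blob cycles'', using the clique game and Krivelevich's theorem~\cite{Kriv} on the biased Hamilton cycle game. None of this machinery is needed below, and no result of~\cite{BDFMS} is assumed.

\subsection{Overview}

We keep the broad plan of~\cite{BBKMW,BDFMS}: cut the square into cells, cover the awkward vertices by paths, and connect everything along a tree of dense cells. The area estimate by half-disks at extreme points is also used in both papers. From~\cite{BDFMS} we take the division into safe vertices and obstructions, the idea of counting the common neighbours of an obstruction, and the small games played at obstructions. In particular, Lemmas~\ref{lem:two} and~\ref{lem:path} are variants of the two path games there. Three changes make the proof short.

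First, in Section~\ref{sec:structure} we join two cells when the graph has a large \emph{matching} between them, rather than when they are close. A vertex of an obstruction then automatically has few neighbours outside it. We never approximate a disk by cells, so cells of side about $r/3$ suffice, and one computation shows both that obstructions are cliques and that they have enough common neighbours. To separate the obstructions we borrow the rectangle merging process of bootstrap percolation~\cite{AL}.

Second, in Section~\ref{sec:cycle} we allow a path to begin and end in different cells. The resulting parity defects are corrected all at once, by using each tree edge either once or twice, as in the postman problem~\cite{EJ}. An Euler tour then gives a cycle that belongs to Maker except inside the cells.

Third, inside each dense cell Maker plays a single game, which does not depend on where the cycle will enter and leave. The edges that he does not own are removed from the cycle afterwards, by the exchange argument of McDiarmid and Yolov~\cite{MY}.

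Sections~\ref{sec:conn}--\ref{sec:pm} deduce the three theorems.

\section{Preliminaries}

All our strategies are for Maker as second player. He will play on several pairwise disjoint sets of edges, called \emph{boards}, answering each move on the board where it was made. If this is impossible, or if he already owns the edge his strategy asks for, he takes any free edge. Extra edges never hurt him, so he achieves his aims on all boards simultaneously. Maker \emph{halves} a board of $m$ edges by answering with any free edge of it, which earns him at least $\lfloor m/2\rfloor$ of them. To \emph{pair} two edges is to halve the board that they form. A path may consist of a single vertex, which then counts as both of its ends.

\begin{theorem}[Erd\H{o}s and Selfridge~\cite{ES}]\label{thm:ES}
Let $\mathcal F$ be a family of subsets of a finite board with $\sum_{F\in\mathcal F}2^{-|F|}<\frac12$. Then the second player can claim an element of every member of $\mathcal F$.
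\end{theorem}

\subsection{Probabilistic preliminaries}

The next statement is a weak form of Theorem~8.4 in~\cite{Penrose}; see also~\cite{PY}.

\begin{theorem}[Penrose~\cite{Penrose}]\label{thm:penrose}
For fixed $k\ge2$, the sequence $\pi n\rho_n(\delta\ge k)^2-\ln n-(2k-3)\ln\ln n$ is bounded in probability.
\end{theorem}

From now on we fix $k=4$ for the Hamilton cycle game and $k=2$ for the other two games, and we assume that $n$ is large. Define $r$, $\lambda$ and $G$ by
\[
\lambda=\pi nr^2=\ln n+\left(2k-\tfrac72\right)\ln\ln n,\qquad G=G(n,r).
\]
By Theorem~\ref{thm:penrose}, whp
\begin{equation}\label{eq:radii}
r\le\rho_n(\delta\ge k)\le\rho_n(\delta\ge4)\le2r.
\end{equation}
Adjacency refers to $G$ unless another graph is named.

\subsection{Geometric preliminaries}

For a finite set $S\subseteq[0,1]^2$ of at least two points, let $R(S)$ be the smallest closed axis-parallel rectangle containing $S$. Let $z=z(S)$ be the length of its longer side, and $y=y(S)$ the distance from $S$ to the boundary of the square. Call $S$ \emph{local} if $z\le200r$ and $S$ is within distance $r$ of at most one side of the square. Put
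\[
W(S):=\{p\in[0,1]^2\setminus R(S):\norm{p-x}\le r\text{ for some }x\in S\},
\qquad
g(y):=\begin{cases}\frac{\pi}{2}r^2+ry&\text{if }y<r,\\ \pi r^2&\text{if }y\ge r.\end{cases}
\]

\begin{lemma}\label{lem:area}
If $S$ is local, then $\area(W(S))\ge g(y)+rz/800$.
\end{lemma}

\begin{proof}
We may assume that the side nearest to $S$ is the bottom one, so the other three are more than $r$ away. Let $f(t)$ be the area above the horizontal axis of a disk of radius $r$ centred at height $t\ge0$. Then $f$ is nondecreasing. Also $f\ge g$, because for $t<r$ this region contains a half-disk and, below it, a triangle of base $2r$ and height $t$.

Two opposite sides of $R(S)$ extend to lines bounding a strip of width $z$. Take a point of $S$ on each line, and the half-disk of radius $r$ centred there that faces away from the strip. If the strip is vertical, each half-disk has area at least $f(y)/2$ in the square. If it is horizontal, the two areas are $\pi r^2/2$ and $f(y)-\pi r^2/2$. So $W(S)$ has area at least $g(y)$ outside the strip.

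Now take $x\in S$ on the top side of $R(S)$ if the strip is vertical, and on the right side otherwise. One of the two lines is at distance at least $z/2$ from $x$. Hence the strip contains a rectangle with a corner at $x$, with interior outside $R(S)$, that measures $r/2$ along the strip and $z/400\le r/2$ across it. Its interior lies in $W(S)$ and has area $rz/800$.
\end{proof}

\section{The structure of $G$}\label{sec:structure}

Let $T$ be a large constant, to be specified in Section~\ref{sec:cyclelemma}. Cut $[0,1]^2$ into square \emph{cells} of side $q=1/\lceil3/r\rceil$. Almost surely no vertex lies on the boundary of a cell. Since $r/4<q\le r/3$, each cell is within distance $r$ of at most $81$ cells, itself included, and the vertices of two cells that share a side form a clique. A cell is \emph{sparse} if it contains fewer than $T$ vertices.

\subsection{The Rectangle Lemma}

\begin{lemma}[Rectangle Lemma]\label{lem:rect}
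Whp the sparse cells can be covered by rectangles, each a union of cells, so that
\begin{enumerate}[(i)]
\item each rectangle has sides at most $200r$ and is within distance $r$ of at most one side of the square;
\item any two rectangles are more than $5r$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $j$, the probability that $j$ given cells are all sparse is at most
\[
\Pee\big(\Bi(n,jq^2)<jT\big)=n^{-j/(9\pi)+o(1)}.
\]
Only $O(n)$ sets of $30$ cells fit in an axis-parallel square of side $400r$, and $30>9\pi$. So whp no such square contains $30$ sparse cells. By the case $j=1$, whp the four such squares in the corners of $[0,1]^2$ contain no sparse cell at all.

Start with each sparse cell as a rectangle. While two rectangles are within distance $5r$, replace them by the smallest axis-parallel rectangle containing both. By induction, a rectangle formed from $j$ of the initial cells has sides at most $(6j-5)r$. The first rectangle with $j\ge30$ would have $j\le58$, and so would fit in a square of side $400r$. Hence $j<30$ throughout, and all sides are at most $200r$. Each rectangle contains a sparse cell, so it does not lie in a corner square. This gives (i), and (ii) holds when the process stops.
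\end{proof}

Fix such rectangles. Let $\Gamma$ be the graph on all cells in which two distinct cells are adjacent if $G$ has a matching of $T$ edges between them.

The cells outside the rectangles all belong to one component of $\Gamma$. Indeed, two of them that share a side are adjacent in $\Gamma$. The cells surrounding a rectangle lie in no rectangle, by (ii), and they form a cycle or a path in the grid, by (i). So any grid walk between two outside cells can be diverted around each rectangle that it meets.

We call this component of $\Gamma$ the \emph{core}; it may include cells inside the rectangles. Every core cell has a neighbour in $\Gamma$, and therefore contains at least $T$ vertices. Moreover,
\begin{equation}\label{eq:few}
\text{if $c$ is a core cell and $c'$ is not, fewer than $T$ vertices of $c'$ have at least $T$ neighbours in $c$.}
\end{equation}
Otherwise we could greedily find a matching of $T$ edges between $c'$ and $c$.

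A vertex $v$ is \emph{safe} if some core cell contains at least $T$ vertices within distance $r$ of $v$. For each safe $v$ fix such a cell $c(v)$. All vertices in core cells are safe, so the unsafe vertices lie in the rectangles. The set of unsafe vertices in one rectangle, if nonempty, is called an \emph{obstruction}.

\begin{lemma}\label{lem:degree}
A vertex $v$ of an obstruction $A$ has at most $D:=81^2T$ neighbours outside $A$.
\end{lemma}

\begin{proof}
These neighbours are safe, by (ii), and they lie in at most $81$ cells. A core cell contains fewer than $T$ of them because $v$ is unsafe. Any other cell contains at most $81T$ safe vertices, by~\eqref{eq:few}.
\end{proof}

\subsection{The Common Neighbour Lemma}

\begin{lemma}[Common Neighbour Lemma]\label{lem:common}
Whp every obstruction $A$ with $|A|\ge2$ is a clique, and at least $k+\min(|A|,4)-2$ vertices outside $A$ are adjacent to all of $A$.
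\end{lemma}

\begin{proof}
Consider a local set $S=\{x_1,\dots,x_s\}\subseteq V$ with $2\le s\le4$, labelled so that $x_1$ is nearest to the boundary of the square. Write $W=W(S)$ and
\[
W_0:=\{p\in W:\norm{p-x_1}\le r-2z\}.
\]
Call $S$ \emph{deficient} if $W$ contains at most $4D$ vertices and $W_0$ contains at most $k+s-3$.

It suffices to show that whp no set is deficient. To see this, given $A$, choose $S\subseteq A$ of size $s=\min(|A|,4)$ with $R(S)=R(A)$. This set is local by Lemma~\ref{lem:rect}, and $W$ contains at most $4D$ vertices by Lemma~\ref{lem:degree}. If $S$ is not deficient, then $W_0$ contains at least $k+s-2$ vertices. These lie outside $A$, and they are adjacent to all of $A$ because $R(A)$ has diameter at most $2z$. As $W_0$ is nonempty we also have $2z\le r$, so $A$ is a clique.

We have $\area(W_0)\le\pi r^2$ and $\area(W\setminus W_0)\le8\pi rz$. For $z\le r/2$ the second bound holds because $W\setminus W_0$ lies in an annulus with radii $r\pm2z$, and for $z>r/2$ because $\area(W)\le4\pi r^2$. Given the positions of $x_1,\dots,x_s$, the other $n-s$ vertices are independent and uniform. So $S$ is deficient with probability at most
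\[
\sum_{i=0}^{k+s-3}\sum_{j=0}^{4D}\lambda^i(8\pi nrz)^j\big(1-\area(W)\big)^{n-s-i-j}
=O\left(\lambda^{k+s-3}e^{-ng(y)}e^{-nrz/1000}\right).
\]
Here we used Lemma~\ref{lem:area} and the bound $(1+t)^{4D}e^{-t/800}=O(e^{-t/1000})$ for $t\ge0$.

To bound the expected number of deficient $s$-sets we multiply by $n^s$ and integrate over the positions. Note that $y$ is the distance from $x_1$ to the boundary, and that $6z\ge\sum_{i=2}^s\norm{x_i-x_1}$. Thus each of $x_2,\dots,x_s$ contributes a factor of at most
\[
n\int_{\mathbb R^2}e^{-nr\norm{x}/6000}\dd x=O\left(\frac1{nr^2}\right)=O(\lambda^{-1}).
\]
The integral of $ne^{-ng(y)}$ over $x_1$ is at most
\[
ne^{-\lambda}+4ne^{-\lambda/2}\int_0^\infty e^{-nry}\dd y
=ne^{-\lambda}+\frac4re^{-\lambda/2}
=O\left(\lambda^{7/2-2k}+\lambda^{5/4-k}\right).
\]
Multiplying by $\lambda^{k+s-3}\lambda^{-(s-1)}=\lambda^{k-2}$, we find that the expectation is $O(\lambda^{3/2-k}+\lambda^{-3/4})=o(1)$.
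\end{proof}

The rest of the argument is deterministic. We assume from now on that~\eqref{eq:radii} and the conclusions of Lemmas~\ref{lem:rect} and~\ref{lem:common} hold.

\section{A cycle through the safe vertices}\label{sec:cycle}

\subsection{Two games on a clique}

\begin{lemma}\label{lem:two}
On any complete graph, Maker can claim at most two disjoint paths that cover all the vertices.
\end{lemma}

\begin{proof}
Order the vertices $v_1,v_2,\dots$. For each $i$, Maker halves the edges from $v_{i+1}$ to $\{v_1,\dots,v_i\}$, and gets at least $(i-1)/2$ of them. After the game we build the paths in his graph one vertex at a time. If $v_1,\dots,v_i$ are covered by one path, then $v_{i+1}$ becomes a second path. Suppose that they are covered by two. If $v_{i+1}$ were joined neither to an end nor to two consecutive vertices of a path, it would have at most $(p-1)/2$ neighbours on a path of $p$ vertices, and so at most $(i-2)/2$ on the two paths together. Hence $v_{i+1}$ can be appended to, or inserted into, one of the paths.
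\end{proof}

The two exchanges in the next proof are those of McDiarmid and Yolov~\cite{MY}.

\begin{lemma}\label{lem:repair}
For every $\ell$ there is an $N_0(\ell)$ such that, on a complete graph with vertex set $Q$ of size $N\ge N_0(\ell)$, Maker can build a graph $M$ with the following property. Let $C$ be any cycle with $Q\subseteq V(C)$ that has at most $\ell$ edges between $Q$ and $V(C)\setminus Q$. Then there is a cycle with vertex set $V(C)$ whose edges inside $Q$ belong to $M$ and whose other edges belong to $C$.
\end{lemma}

\begin{proof}
Let $h=\lceil N^{2/3}\rceil$. Let $\mathcal F$ consist of the edge sets of all copies of $K_{h,h}$ and of all stars with $N-1-3h$ edges. For large $N$ we have $h\ge\ell$ and
\[
\sum_{F\in\mathcal F}2^{-|F|}\le4^N2^{-h^2}+N^{3h+1}2^{-(N-1-3h)}<\tfrac12.
\]
By Theorem~\ref{thm:ES}, Maker can ensure that $M$ has minimum degree at least $3h$ and has an edge between any two disjoint sets of $h$ vertices of $Q$.

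Suppose that $C=v_1v_2\dots v_mv_1$, where the edge $v_1v_m$ lies inside $Q$ but not in $M$. It suffices to find a cycle with the same vertex set in $(C-v_1v_m)\cup M$. Such a cycle again satisfies the hypothesis, and has fewer edges inside $Q$ that are not in $M$, so we can repeat the step.

Among the indices $1<i<m$ with $v_{i-1},v_{i+1}\in Q$, let $I$ be the set of those with $v_1v_i\in M$, and $J$ the set of those with $v_mv_i\in M$. Both sets have size at least $3h-\ell\ge2h$. Let $t$ be the $h$-th smallest element of $I$.

If $J$ has $h$ elements $j\ge t$, then $M$ has an edge $v_{i-1}v_{j+1}$ with $i\in I$, $j\in J$ and $i\le t\le j$. We take the cycle
\[
v_1\dots v_{i-1}\;\,v_{j+1}\dots v_m\;\,v_j\dots v_i\;\,v_1.
\]
Otherwise $J$ has $h$ elements below $t$, and $I$ has $h$ elements above $t$. Then $M$ has an edge $v_{i+1}v_{j+1}$ with $i\in I$, $j\in J$ and $j<t<i$. We take the cycle
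\[
v_1\dots v_j\;\,v_m\dots v_{i+1}\;\,v_{j+1}\dots v_i\;\,v_1.\qedhere
\]
\end{proof}

\subsection{The Cycle Lemma}\label{sec:cyclelemma}

Put $\ell=18\cdot81$ and $T=\max(N_0(\ell)+6,\,4\ell+14)$.

\begin{lemma}[Cycle Lemma]\label{lem:cycle}
For each obstruction $A$, let $B_A$ be a set of at most six vertices outside $A$, each within distance $2r$ of $A$. Then the sets $B_A$ are disjoint and consist of safe vertices. Let $B$ be their union, and let $V_0$ be the set of all other safe vertices.

Playing on the edges of $G$ between safe vertices, Maker can build a graph $M$ with the following property. If $F$ is any union of disjoint paths in the complete graph on $V\setminus V_0$, with all ends in $B$, then $M\cup F$ contains a cycle with vertex set $V_0\cup V(F)$.
\end{lemma}

\begin{proof}
Obstructions are more than $5r$ apart. So the vertices of $B$ are safe, and different sets $B_A$ are more than $r$ apart. In particular, each cell contains at most six vertices of $B$.

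For a core cell $c$ let $Q_c=V_0\cap c$, a clique of size at least $T-6$. Divide the remaining vertices of $V_0$ into \emph{groups}, putting $u$ and $v$ together if they lie in the same cell and $c(u)=c(v)$. Each group is a clique. Fix a spanning tree $\mathcal T$ of the core. Maker plays on the following disjoint boards.
\begin{enumerate}[(a)]
\item Inside each $Q_c$ he follows Lemma~\ref{lem:repair}.
\item Inside each group he follows Lemma~\ref{lem:two}.
\item For each $v$ in a group or in $B$, he halves the edges from $v$ to $Q_{c(v)}$. There are at least $T-6$ of them.
\item For each edge $cc'$ of $\mathcal T$, he halves a matching of $T-12$ edges between $Q_c$ and $Q_{c'}$.
\end{enumerate}
On each board of type (c) or (d) he gets more than $2\ell$ edges.

Now let $F$ be given. Form a multigraph $H$ on the core cells as follows. For each path of $F$ and each path obtained in (b), with ends $u$ and $v$ say, include an edge $c(u)c(v)$, which may be a loop. Then add each edge of $\mathcal T$ once or twice, so that all degrees become even. To do so, root $\mathcal T$ and work up from the leaves, correcting the parity of each cell with the edge to its parent. The root then has even degree too, since the degree sum is even. As $H$ is connected, it has an Euler tour.

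The degree of a cell $c$ in $H$ is at most $\ell$. Indeed, each of the at most $81$ cells within distance $r$ of $c$ contributes at most $4$ ends of paths from a group, at most $12$ ends of paths of $F$, and at most $2$ copies of a tree edge.

We next represent each edge $cc'$ of $H$ by a path of $M\cup F$ from $Q_c$ to $Q_{c'}$, called a \emph{link}. If the edge comes from a path, extend that path at both ends by Maker's edges from (c). If it comes from $\mathcal T$, take one of Maker's edges from (d). We choose these edges one at a time, never using a vertex of any $Q_c$ twice. This is possible because at most $\ell$ vertices of each $Q_c$ are ever used, so at most $2\ell$ options are excluded at any step. The links are disjoint and cover all vertices of $V_0\cup V(F)$ outside the sets $Q_c$.

Follow the links in the order of the Euler tour. At each visit to a cell $c$, go from the end of one link to the start of the next inside the clique $Q_c$. At one of these visits pass through all vertices of $Q_c$ that are on no link, and at the others use a single edge. This gives a cycle with vertex set $V_0\cup V(F)$. At most $\ell$ of its edges leave any $Q_c$, and all its edges belong to $M\cup F$ except possibly those inside the sets $Q_c$.

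Finally, apply Lemma~\ref{lem:repair} to each $Q_c$ in turn. An application introduces only edges of $M$ inside that $Q_c$, so it preserves both the hypothesis for later cells and the conclusion for earlier ones. The resulting cycle lies in $M\cup F$.
\end{proof}

In each of the three games Maker will choose sets $B_A$ and follow the Cycle Lemma. In addition he has one board for each obstruction $A$, consisting of the edges inside $A$ and those between $A$ and $B_A$. Every edge of this board has an end in $A$, so all the boards are disjoint.

\section{The connectivity game}\label{sec:conn}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
If $\delta\le1$, then Breaker isolates a vertex with his first move. It remains to show that Maker wins on $G(n,\rho)$, where $\rho=\rho_n(\delta\ge2)\in[r,2r]$. In this graph every obstruction $A$ has a set $B_A$ of two common neighbours, by the degree condition if $|A|=1$ and by Lemma~\ref{lem:common} otherwise. For each $a\in A$, Maker pairs the two edges from $a$ to $B_A$. Apply the Cycle Lemma with $F$ consisting of the vertices of $B$ as one-vertex paths. Maker then owns a cycle through all safe vertices, and an edge from every other vertex to this cycle.
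\end{proof}

\section{The Hamilton cycle game}\label{sec:ham}

\begin{lemma}\label{lem:path}
Let $A$ be a nonempty clique, and let $B_A$ be a set of common neighbours outside $A$, with $|B_A|=4$ if $|A|\le3$ and $|B_A|=6$ otherwise. On the edges inside $A$ and between $A$ and $B_A$, Maker can claim disjoint paths that cover $A\cup B_A$ and have all their ends in $B_A$.
\end{lemma}

\begin{proof}
We need only cover $A$, since unused vertices of $B_A$ can serve as one-vertex paths. It is enough for Maker's graph to satisfy the following condition.
\begin{itemize}
\item[$(*)$] The set $A$ is partitioned into at most two paths, and each vertex of $A$ has at least two neighbours in $B_A$. If there are two paths, their ends together have at least three neighbours in $B_A$.
\end{itemize}
Indeed, extend each path at its ends to a pair of distinct vertices of $B_A$. If two paths receive the same pair, then some end has a neighbour outside that pair, and we use this neighbour for that end instead. Two paths with different pairs are either disjoint or share exactly one end, in which case their union is a path.

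If $|A|=1$ or $|A|\ge4$, Maker follows Lemma~\ref{lem:two} inside $A$ and halves the edges from each $a\in A$ to $B_A$. This gives $(*)$.

If $|A|=3$, he again follows Lemma~\ref{lem:two} inside $A$. There are three ways to split $B_A$ into two pairs. He assigns a different one to each $a\in A$ and pairs the edges from $a$ to $B_A$ accordingly. Any two vertices of $B_A$ form a pair for some $a$, and this $a$ gets a neighbour in the complementary pair. So $A$ gets at least three neighbours in $B_A$. If there are two paths then every vertex of $A$ is an end, so $(*)$ holds.

Finally let $A=\{a_1,a_2\}$ and $B_A=\{b_1,\dots,b_4\}$. If Breaker's first edge is not $a_1a_2$, we may assume that it is $a_1b_1$. Maker takes $a_1a_2$, pairs $a_1b_3$ with $a_1b_4$, and pairs $a_2b_1$ with $a_2b_2$. This yields the required path directly. If Breaker starts with $a_1a_2$, Maker takes $a_1b_1$. By symmetry we may assume that Breaker's second edge is $a_1b_2$, $a_2b_1$ or $a_2b_3$. Maker takes $a_2b_2$, pairs $a_1b_3$ with $a_1b_4$, and pairs two free edges at $a_2$. This gives $(*)$.
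\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
At a vertex of degree at most three, Breaker can hold Maker to at most one edge. It remains to show that Maker wins on $G(n,\rho)$, where $\rho=\rho_n(\delta\ge4)\in[r,2r]$. In this graph every obstruction $A$ is a clique and has a set $B_A$ as in Lemma~\ref{lem:path}. This follows from the degree condition if $|A|=1$, and from Lemma~\ref{lem:common} with $k=4$ otherwise. Maker follows Lemma~\ref{lem:path} at every obstruction. The union $F$ of the resulting paths belongs to him, has vertex set $V\setminus V_0$, and has all its ends in $B$. By the Cycle Lemma he owns a Hamilton cycle.
\end{proof}

\section{The perfect matching game}\label{sec:pm}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Breaker wins if $\delta\le1$. He also wins if there is an edge $uv$ such that all other neighbours of $u$ and $v$ lie in a set $\{x,x'\}$. In that case he takes $uv$, and then pairs $ux$ with $vx'$ and $ux'$ with $vx$, whenever both edges of the pair exist.

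It remains to show that Maker wins on $G(n,\rho)$, where $\rho$ is the least radius at which $\delta\ge2$ and all edge-degrees are at least three. Both conditions follow from $\delta\ge4$, so $\rho\in[r,2r]$ by~\eqref{eq:radii}. At each obstruction $A$, Maker claims a matching that covers $A$, as follows.

Suppose that $A=\{a_1,a_2\}$. Lemma~\ref{lem:common} gives the edge $a_1a_2$ and two common neighbours $b_1,b_2$. The edge-degree condition gives a further vertex $b_3$ adjacent in $G(n,\rho)$ to $a_1$, say. Let $B_A=\{b_1,b_2,b_3\}$. On his first move on this board Maker takes $a_1a_2$ if he can. Otherwise he takes $a_2b_1$ and pairs $a_1b_2$ with $a_1b_3$.

Suppose that $|A|\ne2$. Let $B_A$ consist of two common neighbours in $G(n,\rho)$ if $|A|\in\{1,3\}$, and of four if $|A|\ge4$. These exist by the degree condition and Lemma~\ref{lem:common}. Maker follows Lemma~\ref{lem:two} inside $A$ and halves the edges from each $a\in A$ to $B_A$. Take a maximum matching in each of his paths. If $|A|\in\{1,3\}$, then exactly one vertex of $A$ is missed, and Maker owns an edge from it to $B_A$. If $|A|\ge4$, then at most two are missed, and he owns two edges from each to $B_A$. Either way the matching extends to cover $A$.

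Let $M_0$ be the union of these matchings. Apply the Cycle Lemma with $F$ consisting of the vertices of $B$ missed by $M_0$, as one-vertex paths. Maker then owns a cycle through exactly the vertices missed by $M_0$. Its length is even because $n$ is even, so alternate edges of it complete $M_0$ to a perfect matching.
\end{proof}

\section{Conclusion and further work}

All three theorems reduce to the Cycle Lemma and a small game at each obstruction. As in~\cite{BDFMS}, they show that for any sequence of radii the probability that Maker wins differs by $o(1)$ from the probability of the relevant degree condition. We have not recomputed the limits of the latter probabilities. Nor have we revisited the fourth game of~\cite{BDFMS}, in which Maker builds a fixed graph. That game is decided at a far smaller radius and is treated there by a separate, brief argument.

The authors of~\cite{BDFMS} ask what happens when Breaker takes several edges per move. Our play at the obstructions, including Lemma~\ref{lem:two}, relies on Maker obtaining half of a board, which suggests the following special case.

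\begin{question}
Suppose that Breaker takes a fixed number $b\ge2$ of edges per move. Is the hitting radius of the Hamilton cycle game still determined, whp, by the games at obstructions of bounded size?
\end{question}

\end{document}
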